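# Exact simulation of reflected Brownian motion in wedges and orthants at bounded expected cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that reflected Brownian motion in a planar wedge can be sampled exactly, at a fixed time, with an expected cost bounded uniformly in the starting point. The opening, the drift and the non-singular covariance are arbitrary. So are the reflection directions, provided that the process exists. The same holds in every dimension for every semimartingale reflected Brownian motion in an orthant. The cost has stretched exponential tails. For standard Brownian motion with normal reflection in a wedge, we also give a sampler without any loop.

## 1. Introduction

The aim of this article is to sample, without bias and in finite expected time, the value $X_T$ of a Brownian motion reflected in a domain with corners.

Bras and Kohatsu-Higa [BK] treat a wedge with identity covariance, zero drift and normal reflection. They obtain the density and an exact algorithm whose number of iterations has infinite moments of every order $\ge 1/2$. Their modified algorithm has finite mean cost, but is biased. They handle a drift by discretization and leave the case of a general covariance open.

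In an orthant, Blanchet and Murthy [BM] give an exact algorithm for reflection matrices of Harrison–Reiman type. Its expected running time is infinite too, and they raise the problem of removing this defect. Finite expected cost has recently been obtained for multivariate diffusions with bounded regular coefficients [BJL], a class which does not include reflection terms. For the analytic approach to oblique reflection in a quadrant, see the survey [Fr].

Our main result, Theorem 1, solves both problems. It covers the whole range of existence of the process:

* in a wedge, the range of Varadhan and Williams [VW], including non-convex wedges and processes which are not semimartingales;
* in an orthant, all completely-$\mathcal S$ reflection matrices, without any regularity assumption on the Skorokhod map.

The algorithms of [BK] and [BM] follow the path, which is costly near corners. We show instead that $j$ digits of the transition probabilities can be computed in a time polynomial in $j$. First, an Euler scheme with $4^n$ steps has total variation error at most $e^{-n^a}$ for some $a>0$. This is a quantitative counterpart of the invariance principle of [W98]. Second, the law of this scheme can be computed with $n^C$ operations.

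Several ideas are borrowed. Homogeneous test functions at the vertex come from [VW]. The loss of memory of a process leaving a corner underlies the uniqueness proofs of [KW, TW], and we quantify it by a Harnack inequality. Polynomials on graded meshes come from the $hp$ finite element method [GB], and a least squares method was used for stationary laws in [DH]. Refining an evaluation until a comparison is decided is the series method of [Dev], also used in [BM].

The general algorithm is a complexity result. We have not implemented it or tracked its constants, which depend on the dimension. We do not obtain a closed formula for the density under oblique reflection.

Sections 2 and 3 fix the notation and state the main theorem. Section 4 is about the computation of the law of $X_T$. Section 5 describes the algorithms and Section 6 bounds the cost. The auxiliary lemmas and the two longer proofs are in the appendices.

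## 2. Notations

The process $W$ is a Brownian motion in $\mathbb R^d$ started at $0$, with non-singular covariance $\Sigma$, drift $\mu$ and generator $\mathcal L$. The density of $W_t$ is $g_t$. We write $B(z,s)$ for a Euclidean ball. The *depth* $\operatorname{dep}(z)$ is the distance from $z$ to the complement of the domain $\mathcal D$. A *box* is a product of bounded intervals $[l_i,l_i')$.

Positive constants $C,c$ may change from line to line. They depend only on $\mathcal D$, $\Sigma$ and the reflection vectors. They are uniform in the starting point and in $|\mu|\le1$.

The integer $n$ is always large. A quantity is *negligible* if it is at most $Ce^{-cn^2}$; this property survives multiplication by $C^n$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability.

The *cost* of an algorithm is the number of arithmetic operations, square roots and comparisons of real numbers, plus the number of uniform variables drawn. No unit-cost integer part is used in Theorem 1.

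## 3. Setting of the problem

We consider processes in $\mathcal D$ governed by
$$X_t=x+W_t+\sum_j v_jY^j_t, \tag{3.1}$$
where $Y^j$ is continuous, adapted and non-decreasing, starts at $0$, and increases only when $X$ is on the face $F_j$. We denote the transition kernel by $P_t$.

**Orthant models.** Here $\mathcal D=\mathbb R_+^m\times\mathbb R^{d-m}$ with $0\le m\le d$, and $F_j=\{z\in\mathcal D:z_j=0\}$. The matrix $R=(e_i\cdot v_j)_{i,j\le m}$ is *completely-$\mathcal S$*: for each non-empty $I\subset\{1,\dots,m\}$ there is $y^I\in\mathbb R_+^I$ such that all entries of $R_{II}y^I$ are at least $1$. This condition is necessary for existence [RW]. We use three known facts.

* **(F1)** Equation (3.1) has a weak solution, which is unique in law and strong Markov [TW, DW].
* **(F2)** For each $I$ there is $w^I\in(0,\infty)^I$ with $\sum_{i\in I}w^I_iR_{ij}>0$ for all $j\in I$ [RW, Lemma 3].
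* **(F3)** Let $z=f+Ry$ be a càdlàg path in $\mathbb R^m_+$, where each $y^j$ is non-negative, non-decreasing, and increases only when $z^j\le\epsilon$. On every time interval, $\operatorname{Osc}z+\operatorname{Osc}y\le C(\operatorname{Osc}f+\epsilon)$ [W98, Theorem 5.1].

**Wedge models.** Here $d=m=2$ and $\mathcal D$ is a wedge with sides $F_1,F_2$ and vertex $0$. In coordinates where $\Sigma$ is the identity, let $\alpha\in(0,2\pi)$ be its opening. Let $\gamma_j\in(-\pi/2,\pi/2)$ be the angle from the inward normal on $F_j$ to $v_j$, counted positively towards the vertex. We assume
$$\gamma_1+\gamma_2<2\alpha .$$
This is exactly the range in which the reflected process exists; see [VW], and [LLR] for non-zero drift. The process is continuous and strong Markov, spends zero time at the vertex, and satisfies (3.1) until it hits the vertex [VW, W85, LLR]. We use no other property.

After a linear change of variables, we may assume that $\mathcal D$ is $\mathbb R_+^2$, $\mathbb R\times\mathbb R_+$ or $\mathbb R^2\setminus(-\infty,0)^2$. We normalize $v_j$ so that its inward normal component is $1$.

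**Theorem 1.** *Fix the domain, the covariance and the reflection vectors of an orthant model or a wedge model. There is an algorithm which, given $x\in\mathcal D$, $T>0$ and $\mu$ with $|\mu|^2T\le1$, returns a random variable with law exactly $P_T(x,\cdot)$. Its cost $N$ satisfies*
$$\mathbb P(N>k)\le C\exp(-k^{c}),\qquad k\ge1,$$
*uniformly in $x,T,\mu$. For arbitrary $\mu$ and $T$, the law $P_T(x,\cdot)$ can be sampled exactly at expected cost at most $C(1+|\mu|^2T)$.*

The case left open in [BK], normal reflection with a general covariance, is always covered. For $\alpha<\pi$ it is an orthant model with $R$ positive definite, and for $\alpha\ge\pi$ we have $\gamma_1+\gamma_2<\pi\le\alpha$.

By scaling we may take $T=1$ and $|\mu|\le1$, which we do until Section 6, except in Section 5.1. We write $\bar z$ for the first $m$ coordinates of $z$, and $\mathcal D=\mathcal C\times\mathbb R^{d-m}$. The process $\bar X$ is itself a model, in the cone $\mathcal C$. For $m\ge1$ we have $\operatorname{dep}(z)\le|\bar z|$.

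**The Euler scheme.** Put $h=4^{-n}$ and $\delta=n\sqrt h$. Define $\tilde X_0=x$ and
$$\tilde X_t=\tilde X_{kh}+b(\tilde X_{kh})+W_t-W_{kh},\qquad kh<t\le(k+1)h .$$
Its kernel at multiples $t$ of $h$ is $\tilde P_t$. The push $b$ vanishes outside $\mathcal D$. On $\mathcal D$ it is defined as follows.

* In an orthant, $b(z)=\delta\sum_{j\in I}y^I_jv_j$ with $I=\{i\le m:z_i<K\delta\}$. Here $K\ge1+\max_I|\sum_j y^I_jv_j|$ is fixed.
* In a wedge, $b(z)=K_2\delta(1,1)$ on $[-K_1\delta,K_1\delta)^2$. Outside this square, $b(z)=\delta v_j$ if $\operatorname{dist}(z,F_j)<K\delta$, and $b(z)=0$ otherwise. Here $K=2+|v_1|+|v_2|$, and $K\ll K_1\ll K_2$ are fixed constants (see Lemma 8).

In both cases
$$z+b(z)+[-\delta,\delta]^d\subset\mathcal D\qquad(z\in\mathcal D). \tag{3.2}$$
The function $b$ is constant on the products of half-open intervals cut out by finitely many *thresholds*, which include $0$ and lie in $[-C\delta,C\delta]$.

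W.o.p., $W$ moves by at most $\delta$ during each step before time $2$. On this *good event*, $\tilde X$ stays in $\mathcal D$. In an orthant, (F3) then applies to its right-continuous version, with $\epsilon=2K\delta$.

**Locality.** Let $m\ge2$ and $\bar z\ne0$. In a ball $B(z,c|\bar z|)$, the model coincides with an orthant model having fewer than $m$ faces, which we call a *submodel*. By (F1), the two processes stopped on leaving this ball have the same law. Their Euler schemes also coincide there when $|\bar z|\ge C\delta$.

## 4. Computation of the law of the reflected process

The next two results are proved in Appendix B.

**Theorem 2.** *There are $a\in(0,1/2]$ and $n_0$ such that, for $n\ge n_0$, $x\in\mathcal D$ and every power of two $t\in[e^{-n^a},1]$,*
$$d_{\rm TV}\big(P_t(x,\cdot),\tilde P_t(x,\cdot)\big)\le e^{-n^a}.$$

**Proposition 3.** *For any $x\in\mathcal D$ and any box $A$, one can compute $\tilde P_1(x,A)$ with negligible error at cost at most $n^C$. Both bounds are uniform in $x$ and $A$.*

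**Corollary 4.** *For any box $A$ and $j\ge1$, one can compute $P_1(x,A)$ within $2^{-j}$ at cost $Cj^C$. The law $P_1(x,\cdot)$ has a density $p$, smooth in the interior, and*
$$|\nabla p(y)|\le C\ell^{-d-1}\qquad\text{if }\ \ell\le\min(1,\operatorname{dep}(y)). \tag{4.1}$$
*For such $y$, one can compute $p(y)$ within $2^{-j}$ at cost $C(j+\log(1/\ell))^C$.*

*Proof.* For the first claim, take $n$ of order $j^{1/a}$ in Theorem 2 and Proposition 3.

The boundary has no mass, by Lemma 9. In the interior, Itô's formula shows that $P_t(x,dy)$ is a distributional solution of $\partial_tp=\mathcal L^*p$. It is therefore smooth. An affine change of variables reduces this equation to the heat equation. The interior estimate [Ev, §2.3.3] then bounds $|\nabla p(y)|$ by $C\ell^{-d-3}$ times the mass of a parabolic cylinder of radius $c\ell$. This mass is at most $C\ell^2$, which gives (4.1).

For the last claim, average $p$ over a cube at $y$ of side $c2^{-j}\ell^{d+1}$. ∎

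## 5. Exact simulation algorithms

### 5.1. Standard Brownian motion with normal reflection

In the setting of [BK] there is a direct formula, independent of the rest of the paper. Let $\Sigma$ be the identity, $\mu=0$ and $\mathcal D=\{re^{i\theta}:r\ge0,\ 0\le\theta\le\alpha\}$, with normal reflection. Let $x=r_0e^{i\theta_0}$. In this subsection we also allow elementary functions.

*Algorithm I.*

1. Draw independently two standard Gaussians $G_1,G_2$, a standard exponential $E$, a standard Cauchy variable $S$, and $U$ uniform on $(-\pi,\pi)$.
2. Write $r_0+\sqrt T(G_1+iG_2)=re^{i\varphi}$ with $|\varphi|\le\pi$, and put $z=rr_0/T$.
3. If $E<z(1+\cos\varphi)$, put $\Theta=\varphi$. Otherwise put $\Theta=U+S\operatorname{arccosh}(E/z-\cos\varphi)$.
4. Return $re^{i\theta}$, where $\theta=\frac\alpha\pi\arccos\cos\big(\frac\pi\alpha(\theta_0+\Theta)\big)$. If $r_0=0$, skip Step 3 and take $\theta=\alpha|U|/\pi$.

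The variable $\Theta$ has the law of the Brownian winding angle, for which see [Yor, BGP]. Step 3 rewrites Schläfli's integral as a mixture.

**Proposition 5.** *The output of Algorithm I has the law of $X_T$.*

*Proof.* The density formula of [BK, Section 4] is equivalent to the following statement. The radius $|X_T|$ has the law of $r$, and given $|X_T|=r$, the mean of $\cos(\nu\arg X_T)$ is $\cos(\nu\theta_0)I_\nu(z)/I_0(z)$ for every $\nu\in(\pi/\alpha)\mathbb N$. Here $I_\nu$ is the modified Bessel function. The case $r_0=0$ follows at once.

Let $r_0>0$. Given $r$, the law of $\Theta$ is symmetric, and $\cos\nu\theta=\cos\nu(\theta_0+\Theta)$. It thus suffices to show that $I_0(z)\,\mathbb E[\cos\nu\Theta\mid r]=I_\nu(z)$ for $\nu>0$.

Given $r$, the density of $\varphi$ is $e^{z\cos\varphi}/(2\pi I_0(z))$. The second case of Step 3 therefore has probability $e^{-z}/I_0(z)$. In that case, by lack of memory, the factor multiplying $S$ exceeds $u$ with probability $e^{-z(\cosh u-1)}$. Hence
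$$
\begin{aligned}
I_0(z)\,\mathbb E[\cos\nu\Theta\mid r]
&=\frac1\pi\int_0^\pi(e^{z\cos\varphi}-e^{-z})\cos\nu\varphi\,d\varphi
+e^{-z}\frac{\sin\nu\pi}{\nu\pi}\Big(1-\nu\int_0^\infty e^{-\nu u-z(\cosh u-1)}du\Big)\\
&=\frac1\pi\int_0^\pi e^{z\cos\varphi}\cos\nu\varphi\,d\varphi-\frac{\sin\nu\pi}{\pi}\int_0^\infty e^{-\nu u-z\cosh u}du .
\end{aligned}
$$
This is $I_\nu(z)$ by [Wat, p. 181]. ∎

### 5.2. The general case

The *cubes of generation $k$* are the sets $x+2^{-k}(j+[0,1)^d)$, $j\in\mathbb Z^d$. Order those of generation $0$ by non-decreasing $|j|_\infty$, and order the children of each cube lexicographically.

Assign consecutive subintervals of $[0,1)$ of lengths $P_1(x,Q)$ to the cubes $Q$ of generation $0$. Subdivide each interval in the same way among the children, and so on. For a cube of generation $k$ at distance $L$ from $x$, the endpoints are sums of at most $C(1+L)^d+2^dk$ probabilities of boxes.

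For a cube $Q$ of generation $k$, let $\hat p_Q$ be the value of $2^{kd}P_1(x,Q)$ computed within $2^{-k}$ by Corollary 4. Put $\ell_k=2^{-k/(4d+4)}$. We call $Q$ *regular* if $k\ge k_0$, its centre has depth at least $2\ell_k$, and $\hat p_Q\ge2^{-k/2}$.

By (4.1), the oscillation of $p$ on a regular cube is at most $C2^{-3k/4}$. We fix $k_0$ so large that
$$\hat p_Q/2\le p\le2\hat p_Q\quad\text{on every regular cube }Q. \tag{5.1}$$

*Algorithm II.*

1. Draw $U$ uniform on $[0,1)$. Find successively the cubes $Q_0\supset Q_1\supset\cdots$ whose intervals contain $U$. Stop at the first regular one, and call it $Q$.
2. Draw $V$ uniform in $Q$ and $U'$ uniform on $[0,1]$.
3. If $2\hat p_QU'<p(V)$, return $V$. Otherwise go back to Step 2.

To compare a random number with an endpoint or with $p(V)$, evaluate the latter within $2^{-1},2^{-2},\dots$ until the comparison is decided.

Besides the data, the algorithm uses finitely many rational constants: the $y^I$, $K$, $K_1$, $K_2$, $a$, $n_0$, $k_0$, and bounds for the constants of Section 4.

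## 6. Complexity

*Proof of Theorem 1.* The cube $Q_k$ has the law of the cube of generation $k$ containing $X_1$. If it is not regular and $k\ge k_0$, then either $\operatorname{dep}(X_1)\le3\ell_k$, or its probability is at most $2\cdot2^{-k/2}$ times its volume. Lemmas 6 and 9 give
$$\mathbb P(Q_k\text{ is not regular})\le\mathbb P(\operatorname{dep}(X_1)\le3\ell_k)+\mathbb P(|X_1-x|>k)+Ck^d2^{-k/2}\le Ce^{-c\sqrt k}.$$

So the maximal regular cubes, which are disjoint, carry all the mass. Step 1 selects each of them with probability $P_1(x,Q)$. By (5.1), Steps 2 and 3 sample $p$ conditioned on $Q$, and each trial succeeds with probability at least $1/4$. The output is therefore exact.

For large $k$, consider the following four events.

1. Step 1 stops by generation $k$, and $Q_0$ is within distance $k$ of $x$. This fails with probability at most $Ce^{-c\sqrt k}$.
2. The variable $U$ is at distance at least $2^{-k^2}$ from the endpoints of all cubes of generation at most $k$ within distance $Ck$ of $x$. This fails with probability at most $C(k2^k)^d2^{-k^2}$.
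3. There are at most $k$ trials. This fails with probability at most $(3/4)^k$.
4. In each of the first $k$ trials, $|2\hat p_QU'-p(V)|\ge2^{-k^2}$. Given the first event, this fails with probability at most $k2^{k/2}2^{-k^2}$.

On their intersection, Corollary 4 bounds the total cost by $k^C$. Thus $\mathbb P(N>k^C)\le Ce^{-c\sqrt k}$, which is the required tail.

For general $\mu$ and $T$, cut $[0,T]$ into at most $1+|\mu|^2T$ intervals of length at most $|\mu|^{-2}$, and use the Markov property. ∎

## Appendix A. Auxiliary lemmas

In Lemmas 6 and 8, $Z$ is either $X$ or $\tilde X$, started at any $x\in\mathcal D$. Hitting times for $\tilde X$ are taken among the multiples of $h$.

**Lemma 6.** *For $h\le t\le1$, w.o.p. $\sup_{s\le t}|Z_s-x|\le Cn\sqrt t$.*

*Proof.* In an orthant, apply (F3). W.o.p. the oscillation of $W$ on $[0,t]$ is at most $n\sqrt t$, and $\delta\le n\sqrt t$.

In a wedge, put $L=C'n\sqrt t$ and wait until $|Z|\ge L/3$. Up to that time, $Z$ has moved by at most $2L/3+C\delta$. To reach distance $L$ from $x$, it must then move by $cL$ within a submodel. For $C'$ large this has negligible probability, by the orthant case. ∎

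**Lemma 7.** *Let $m\ge2$. There are $s_0\in(0,1]$ and a function $\Phi$ on $\mathcal C$, smooth away from $0$ and homogeneous of degree $\beta>0$, such that*
$$c|z|^\beta\le\Phi(z)\le C|z|^\beta,\qquad \mathcal L\Phi(z)\ge c|z|^{\beta-2}\ \ (0<|z|\le s_0),$$
*and $\bar v_j\cdot\nabla\Phi>0$ on the $j$-th face minus the origin. One can take $\beta<1$ in an orthant and $\beta<2$ in a wedge.*

*Proof.* The drift contributes $O(|z|^{\beta-1})$, so it suffices to treat the second order part $\mathcal L_0$ of $\mathcal L$.

In an orthant, take $w=w^{\{1,\dots,m\}}$ from (F2) and $\Psi(z)=w\cdot z+\epsilon|z|$. For $\epsilon$ small, $\bar v_j\cdot\nabla\Psi>0$. Since $m\ge2$, we have $\mathcal L_0\Psi\ge c/|z|$. Moreover,
$$\mathcal L_0\Psi^\beta=\beta\Psi^{\beta-1}\Big(\mathcal L_0\Psi-\frac{1-\beta}{2\Psi}\nabla\Psi\cdot\Sigma\nabla\Psi\Big).$$
So $\Phi=\Psi^\beta$ works for $\beta<1$ close to $1$.

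In a wedge, use polar coordinates in which $\Sigma$ is the identity. Choose $\gamma_j'\in(\gamma_j,\pi/2)$ with $\lambda:=(\gamma_1'+\gamma_2')/\alpha\in(0,2)$. The function $\Psi=r^\lambda\cos(\lambda\theta-\gamma_1')$ is harmonic and positive, and $|\nabla\Psi|=\lambda r^{\lambda-1}$. On $F_j$, the derivative $v_j\cdot\nabla\Psi$ is a positive multiple of $\tan\gamma_j'-\tan\gamma_j$. Take $\Phi=\Psi^{\beta/\lambda}$ with $\lambda<\beta<2$. ∎

**Lemma 8.** *There are $c_0,\kappa,s_1\in(0,1)$ with the following properties.*

*(i) Let $0<s\le s_1$, with $s\ge C\delta$ if $Z=\tilde X$. With probability at least $c_0$, $Z$ reaches depth $\kappa s$ by time $s^2$ and before leaving $B(x,s)$.*

*(ii) If $C\delta\le s\le n^{-2}$, then w.o.p. $Z$ reaches depth $s$ by time $Cn^2s^2$.*

*Proof.* Part (ii) follows from $n^2$ successive applications of (i) at scale $s/\kappa$. We prove (i).

*Orthant.* Let $\epsilon_k=\epsilon_0\lambda^k$ for $1\le k\le m$. Here $\lambda$ is a small fixed power of two, and $\epsilon_0$ is a power of two comparable to a small multiple of $s$. Consider consecutive stages of durations $\epsilon_k^2$.

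With probability bounded below, the following holds for all $k$: during stage $k$, each coordinate of $W$ increases by at least $\epsilon_k$, and the oscillation of $W$ is at most $C\epsilon_k$. By (F3), on the good event if $Z=\tilde X$, the process $Z$ then moves by at most $C_1\epsilon_k$ during stage $k$. We take $\lambda\le\min(1/2,1/(2C_1))$.

We claim that after stage $k$, at least $k$ coordinates of $\bar Z$ are $\ge\epsilon_k$. By induction, $k-1$ coordinates stay above $\epsilon_{k-1}/2\ge\epsilon_k$ during stage $k$, so their faces do not push. Let $I$ be the set of the other indices. By (F2), $\sum_{i\in I}w_i^IZ^i$ increases by at least $\epsilon_k\sum_iw^I_i$ during the stage. So one more coordinate ends above $\epsilon_k$. The case $k=m$ gives (i).

*Wedge.* Let $s'$ be a small multiple of $s$, and let $\tau$ be the first time at which $|Z|\ge s'$. We show that $\tau\le Cs'^2$ with probability at least $1/3$. Then (i) follows by applying the orthant case to a submodel at scale $cs'$.

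For $X$, apply Itô's formula to $F(\Phi)$, where $F$ is smooth and convex, $F=0$ on $[0,\epsilon]$, and $F'=1$ on $[2\epsilon,\infty)$. This function vanishes near the vertex. Since $\beta<2$, Lemma 7 gives
$$c\,s'^{\,\beta-2}\,\mathbb E\int_0^\tau\mathbf 1_{\Phi(X_t)>2\epsilon}\,dt\le Cs'^{\,\beta}.$$
No time is spent at the vertex, so letting $\epsilon\to0$ gives $\mathbb E\tau\le Cs'^2$.

For $\tilde X$, choose $K_1$ so large that the pushes $\delta v_j$ take place in an angular neighbourhood of $F_j$ where $v_j\cdot\nabla\Phi>0$. Then choose $K_2$ so large that the push from the central square increases $\Phi$. No push now decreases $\Phi$, and on the good event the path between pushes avoids the vertex. Itô's formula gives the same bound for $\tau\wedge1$, stopped at the first failure of the good event. Markov's inequality concludes in both cases. ∎

**Lemma 9.** *For $0<\ell^2\le t\le1$,*
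$$\mathbb P(\operatorname{dep}(X_t)\le\ell)\le C\exp\big(-c\sqrt{\log(t/\ell^2)}\big).$$

*Proof.* We may assume $t/\ell^2$ large. Let $J=\lfloor\frac12\sqrt{\log(t/\ell^2)}\rfloor\ge2$ and $t_j=tJ^{-j}$.

Apply Lemma 8(i) with $s=s_1\sqrt{t_j/2}$, and then require the Brownian motion to stay in a ball of radius $\kappa s/2$. This shows that, given the past at time $t-t_j$, the event
$$\operatorname{dep}(X_{t-t_{j+1}})\ge c_1\sqrt{t_j}$$
has probability at least $c$. So the attempts $j=0,\dots,J-1$ all fail with probability at most $e^{-cJ}$.

After the first success, the remaining time is $t_j/J$. A Brownian motion moves by $c_1\sqrt{t_j}/2$ in that time with probability at most $Ce^{-cJ}$. Finally, $c_1\sqrt{t_J}/2>\ell$ by the choice of $J$. ∎

**Lemma 10.** *Let $m\ge2$ and $0<8\rho\le r\le s_1$. Let $\sigma$ be the exit time of $\bar X$ from $\{\rho<|z|<r\}$. For a Borel function $\phi:\mathcal C\to[0,1]$, put*
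$$G_\phi(z)=\mathbb E^z\big[\phi(\bar X_\sigma);\,|\bar X_\sigma|=r\big].$$
*There is a number $\bar\phi\in[0,1]$ such that*
$$|G_\phi(z)-\bar\phi\,G_1(z)|\le C(\rho/r)^{c}\,G_1(z)\qquad(\rho<|z|\le3\rho).$$

*Proof. Step 1: a Harnack inequality up to the boundary.* Let $s\le r$. Let $G\ge0$ be bounded and have the mean value property for $\bar X$ in $\{s/4<|z|<s\}$. We claim that
$$\sup_{|z|=s/2}G\le C\inf_{|z|=s/2}G. \tag{A.1}$$

In the interior of $\mathcal C$ we have $\mathcal LG=0$. Fix $z_0$ with $|z_0|=s/2$ and depth at least $cs$. The cross-section of $\mathcal C$ is connected, because $m\ge2$. A point $z$ with $0.4s\le|z|\le0.6s$ and depth at least $\epsilon s$ is thus joined to $z_0$ by a Harnack chain of $O(1+\log(1/\epsilon))$ balls. Hence, for a constant $L$,
$$c\epsilon^LG(z_0)\le G(z)\le C\epsilon^{-L}G(z_0).$$
Lemma 8(i) at scale $s/20$ now gives $G\ge cG(z_0)$ on $\{|z|=s/2\}$.

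For the upper bound, put $\epsilon_j=1/(20j^2)$. Let $M_j$ be the supremum of $G$ on $\{\,||z|-s/2|\le s\sum_{i<j}\epsilon_i\}$. Stop the process when it reaches depth $\kappa\epsilon_js$ or has moved by $\epsilon_js$. By Lemma 8(i),
$$M_j\le C\epsilon_j^{-L}G(z_0)+(1-c_0)M_{j+1}.$$
As $G$ is bounded, iteration gives $M_1\le CG(z_0)$. This proves (A.1).

*Step 2: decay of the oscillation.* We have $G_1>0$ in the annulus, by Lemma 8(i) and the support theorem for Brownian motion. Let $M(s)$ and $M'(s)$ be the supremum and infimum of $G_\phi/G_1$ on $\{\rho<|z|<s\}$.

For $4\rho\le s\le r$, apply (A.1) to $G_1$, to $M(s)G_1-G_\phi$ and to $G_\phi-M'(s)G_1$. It follows that the oscillation of $G_\phi/G_1$ on $\{|z|=s/2\}$ is at most $(1-c)(M(s)-M'(s))$.

By the strong Markov property, the values of $G_\phi/G_1$ inside this sphere are weighted averages of its values on the sphere. So
$$M(s/2)-M'(s/2)\le(1-c)(M(s)-M'(s)).$$
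Iterate, starting from $M(r)-M'(r)\le1$. ∎

## Appendix B. Proofs in Section 4

### B.1. Proof of Theorem 2

We argue by induction on $m$, treating wedges after the orthant models with $m\le1$. The case $m=0$ is trivial. If $m=1$, put $a=1/2$. If $m\ge2$, let $a$ be an exponent valid for all submodels. We prove the theorem with exponent $a/32$.

Let $\Delta$ be the power of two in $[e^{-n^{a/2}},2e^{-n^{a/2}})$, and put
$$\rho=\Delta^{1/3},\qquad r=e^{-n^{a/4}},\qquad \ell=e^{-n^{a/8}}.$$
Then $\Delta$ is a multiple of $h$, and $\delta\le n\sqrt\Delta=o(\rho)$. Every positive power of $\rho$ is eventually smaller than every power of $r$. The same relation holds between $r$ and $\ell$.

The main point is the following estimate. Let $t\le1$ be a multiple of $\Delta$. Let $f$ satisfy $\|f\|_{C^2}\le1$ and vanish wherever the depth is at most $r$. Then
$$|P_tf(x)-\tilde P_tf(x)|\le Cr^c. \tag{B.1}$$

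*Step 1: one face.* Drive $X$ and $\tilde X$ by the same $W$, and let $\tilde Y$ be the cumulated push of the scheme. Skorokhod's formula gives $RY_t=\sup_{s\le t}(x_1+W^1_s)^-$.

On the good event $\tilde X^1\ge0$, so $\tilde Y\ge Y$. Just after each push $\tilde X^1\le2K\delta$, so $R\tilde Y\le RY+2K\delta$. Thus $|X_t-\tilde X_t|\le C\delta$ w.o.p., and (B.1) follows.

In Steps 2 to 4 we assume $m\ge2$.

*Step 2: a hybrid process.* If $|\bar z|>\rho$, then Lemma 6, locality and the induction hypothesis give
$$d_{\rm TV}(P_\Delta(z,\cdot),\tilde P_\Delta(z,\cdot))\le2e^{-n^a}.$$
Define a process $H$ in $\mathcal D$ as follows. Given $H_{j\Delta}=z$:

* if $|\bar z|>\rho$, it moves as $X$ during the next $\Delta$ units of time;
* otherwise it stays at $z$, and at time $(j+1)\Delta$ it jumps to a point with law $\tilde P_\Delta(z,\cdot)$. The jump is cancelled if it leaves $\mathcal D$ or is longer than $\rho$.

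Cancellation has negligible probability. So $H$ and $\tilde X$ can be coupled to agree at all multiples of $\Delta$ in $[0,1]$, except with probability $Ce^{-n^a}/\Delta\le\rho$. It suffices to prove (B.1) with $H$ in place of $\tilde X$.

*Step 3: one passage near the corner.* Let $Z$ be $X$ or $H$, started at $z$ with $|\bar z|\le\rho$. Put $\tau=1\wedge\inf\{s:|\bar Z_s|\ge r\}$. Jumps of $H$ land in $\{|\bar z|\le2\rho\}$, so $|\bar Z_\tau|\le r$.

There is an event $\Omega_0$ of probability at least $1-C\rho$ on which
$$\tau\le Cn^2r^2,\qquad|Z_\tau-z|\le Cn^2r, \tag{B.2}$$
and $Z$ oscillates by at most $\rho$ on each interval $[j\Delta,(j+1)\Delta]\subset[0,1]$. For $X$, this follows from Lemma 6 and Lemma 8(ii) at depth $2r$. For $H$, apply these lemmas to $\tilde X$, which still has depth at least $r$ at the next multiple of $\Delta$, and use the coupling.

We claim that, for both processes and with $\bar\phi$ as in Lemma 10,
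$$|\mathbb E\phi(\bar Z_\tau)-\bar\phi|\le C(\rho/r)^c+C\rho. \tag{B.3}$$

Put $\sigma_0=0$. Let $\sigma_i'$ be the first multiple of $\Delta$ from $\sigma_{i-1}$ on at which $|\bar Z|\ge2\rho$. Let $\sigma_i$ be the first time from $\sigma_i'$ on at which $|\bar Z|\notin(\rho,r)$. Put
$$A_i=\{\sigma_i'<\tau,\ |\bar Z_{\sigma'_i}|\le3\rho\}.$$
On $A_i$, the process $Z$ moves as $X$ during $[\sigma_i',\sigma_i]$. Therefore
$$\sum_i\mathbb E\big[\phi(\bar Z_{\sigma_i});A_i,\ |\bar Z_{\sigma_i}|=r\big]=\sum_i\mathbb E\big[G_\phi(\bar Z_{\sigma_i'});A_i\big].$$

The events on the left are disjoint. On $\Omega_0$ one of them occurs, with $\sigma_i=\tau$, because $|\bar Z|\le3\rho$ on each interval $[\sigma_{i-1},\sigma_i']$ with $\sigma_{i-1}<\tau$. So the left side is within $C\rho$ of $\mathbb E\phi(\bar Z_\tau)$. For $\phi=1$ it lies in $[1-C\rho,1]$. Applying Lemma 10 to the right side gives (B.3).

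*Step 4: summation over the passages.* Put $u(s,z)=P_{t-s}f(z)$ for $s\le t$, and $u(s,z)=f(z)$ for $s>t$. Since $f$ vanishes near the boundary, Itô's formula shows that $u$ is $C$-Lipschitz in $s$. By translation invariance, it is $C$-Lipschitz in the last $d-m$ coordinates.

Let $s<t$ and $|\bar z|\le\rho$. We have $u(s,z)=\mathbb E^zu(s+\tau,X_\tau)$ by optional stopping, since $f(X_{t-s})=f(X_\tau)=0$ when $s+\tau>t$.

Let $\phi(\bar y)$ be the value of $u$ at time $s$, at the point with first coordinates $\bar y$ and the same last coordinates as $z$. By (B.2), replacing $u(s+\tau,Z_\tau)$ by $\phi(\bar Z_\tau)$ changes the expectation by at most $Cn^2r^e$. Here $e=1$ in an orthant. In a wedge there are no last coordinates, and $e=2$. Applying (B.3) to $(1+\phi)/2$ for both processes, we obtain
$$|\mathbb E^zu(s+\tau,H_\tau)-u(s,z)|\le Cn^2r^e. \tag{B.4}$$

Now start $H$ from $x$ and put $S_0'=0$. Let $S_i$ be the first multiple of $\Delta$ from $S'_{i-1}$ on at which $|\bar H|\le\rho$. Let $S_i'-S_i$ be the time $\tau$ of the process shifted by $S_i$.

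If $S'_{i-1}<t$, then $H$ moves as $X$ on $[S'_{i-1},S_i\wedge t]$, so the increment of $u(s,H_s)$ there has mean zero. If $S_i<t<S_i'$, then $f(H_t)=0=u(S_i',H_{S_i'})$. Consequently
$$\mathbb Ef(H_t)-P_tf(x)=\sum_i\mathbb E\big[u(S_i',H_{S_i'})-u(S_i,H_{S_i});\,S_i<t\big]. \tag{B.5}$$

It remains to count the terms. Start $\bar X$ at radius $r$. By Lemma 7, $\Phi(\bar X)$ is a submartingale until the radius reaches $\rho$ or $s_0$. It therefore reaches $s_0$ first with probability at least $cr^\beta-C\rho^\beta\ge cr^\beta/2$. By Lemma 8(i), with probability at least $c$ it then reaches a fixed depth, without coming near the origin, and keeps half of that depth for one unit of time.

Thus each passage ending before $t$ is, with conditional probability at least $cr^\beta$, the last one to start before $t$. Hence $\sum_i\mathbb P(S_i<t)\le Cr^{-\beta}$. By (B.4), the sum (B.5) is at most $Cn^2r^{e-\beta}$ in absolute value. Since $\beta<e$, this proves (B.1).

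*Step 5: total variation.* Let $t\in[e^{-n^{a/32}},1]$ be a power of two. Let $\Delta'$ be the power of two in $[\ell^3,2\ell^3)$. Take a cutoff $\chi$ with values in $[0,1]$, equal to $1$ at depth $\ge\ell/2$ and to $0$ at depth $\le\ell/4$, with $\|\chi\|_{C^2}\le C\ell^{-2}$.

For a Borel set $A\subset\{\operatorname{dep}\ge\ell\}$, put
$$f(z)=\chi(z)\,\mathbb P(z+W_{\Delta'}\in A).$$
Then $\|f\|_{C^2}\le C\ell^{-3}$. Since $n\sqrt{\Delta'}=o(\ell)$, Lemma 6 shows that $P_{\Delta'}(z,A)$ and $\tilde P_{\Delta'}(z,A)$ both equal $f(z)$ up to a negligible error, uniformly in $z\in\mathcal D$. Applying (B.1) at time $t-\Delta'$ gives
$$|P_t(x,A)-\tilde P_t(x,A)|\le C\ell^{-3}r^c .$$
Both kernels are probability measures, so Lemma 9 yields
$$d_{\rm TV}(P_t(x,\cdot),\tilde P_t(x,\cdot))\le C\ell^{-3}r^c+\mathbb P(\operatorname{dep}(X_t)<\ell)\le C\ell^{-3}r^c+Ce^{-cn^{a/16}}.$$
For large $n$ this is at most $e^{-n^{a/32}}$. ∎

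### B.2. Proof of Proposition 3

Let $A=\prod_i[l_i,l_i')$ and $u(k,z)=\tilde P_{kh}(z,A)$ for $0\le k\le4^n$. We show that $u$ is close to a piecewise polynomial with $n^C$ coefficients. We then find such a function by least squares.

*Step 1: the mesh.* Put $\Gamma_i=\{0,l_i,l_i'\}$. Define $d_0=0$ and $d_{j+1}=d_j+\max(\sqrt h,d_j/n^2)$, stopping as soon as $d_j\ge n^2$. Cut the $i$-th axis at the thresholds of $b$ and at the points $\gamma\pm d_j$, $\gamma\in\Gamma_i$. This gives $O(n^3)$ half-open intervals.

Let $J$ be one of them, at distance $D$ from $\Gamma_i$. If $D\ge n^2$, we call $J$ *far* and put $t_J=\infty$. Otherwise, let $t_J$ be the largest multiple of $h$ with $\sqrt{t_J}\le\max(\sqrt h,D/n^2)$. Then $|J|^2\le2t_J$.

Cut $\{0,\dots,4^n\}$ into singletons below $n^9$, and afterwards into consecutive blocks of the form $[k',k'+k'/n^9]\cap\mathbb N$. There are $O(n^{10})$ blocks.

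A *cell* is the product of a block and $d$ intervals. The set $\{0,\dots,4^n\}\times\mathcal D$ is a union of cells. Let $\mathcal V$ be the space of functions on this set which, on each cell, are polynomials of degree at most $n^2$ in each variable, and of degree $0$ in any variable whose interval is far. Then $\dim\mathcal V\le n^C$.

*Step 2: approximation in one space variable.* Fix a cell, and fix all variables except $z_i\in J$. For $k=0$, the function $u$ is constant in $z_i$. Let $k\ge1$ and $t=\min(kh,t_J)$.

Let $\hat X$ be the scheme in which the $i$-th argument of $b$ is frozen at a fixed point of $J$. If $t_J=h$, then $\hat X=\tilde X$ on $[0,t]$, because $b$ is constant on cells.

If $t_J>h$, then $D\ge n^2\sqrt t\ge n\delta$. By Lemma 6, w.o.p. the $i$-th coordinate moves by less than $D/2$ before time $t$. It then crosses neither $\Gamma_i$ nor a threshold, and again $\hat X=\tilde X$ on $[0,t]$.

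Suppose that $kh<t_J$. The other coordinates of $\hat X$ do not depend on $z_i$, and the $i$-th one does not cross $\Gamma_i$. So $u$ is constant in $z_i\in J$, up to a negligible error. This covers the far intervals.

Suppose now that $t=t_J$. Write $W=W'+\sigma W''e_i$, where $\sigma>0$ is a constant and $W''$ is a standard linear Brownian motion independent of $W'$. This is possible because $\Sigma$ is non-singular. Then $\hat X_t-(z_i+\sigma W''_t)e_i$ depends neither on $z_i$ nor on $W''$.

Hence $z_i\mapsto\mathbb Eu(k-t/h,\hat X_t)$ is the convolution of a $[0,1]$-valued function with a Gaussian density of variance $\sigma^2t$. Its $q$-th derivative is bounded by $\sqrt{q!}\,(\sigma^2t)^{-q/2}$. Since $|J|^2\le2t$, its Taylor polynomial of degree $n^2$ has negligible error on $J$. By the Markov property, the same polynomial approximates $u$.

*Step 3: approximation in time.* Fix $z$ and a block starting at $k'\ge n^9$. Put $t=k'h$ and $s=\sqrt t/n^2$. Let $\tau$ be the first multiple of $h$ at which $\tilde X$ has depth at least $s$. By Lemma 8(ii), $\tau\le t/2$ w.o.p.

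Let $\vartheta$ be the largest multiple of $h$ not exceeding $t/n^8$. Since $n\sqrt\vartheta=o(s)$, w.o.p. there is no push during $[\tau,\tau+2\vartheta]$. For $k$ in the block, $\zeta=(k-k')h$ lies in $[0,\vartheta/4]$. Up to a negligible error,
$$u(k,z)=\mathbb E\Big[\int g_{\vartheta+\zeta}(y-\tilde X_\tau)\,u\big(k'-(\tau+\vartheta)/h,\,y\big)\,dy\,;\ \tau\le t/2\Big].$$

The Gaussian density $g_{\vartheta+\zeta}$ extends holomorphically to $|\zeta|\le\vartheta/2$, with $L^1$ norm at most $C$. The right side is therefore holomorphic and bounded in this disc. Its Taylor polynomial of degree $n^2$ has error at most $C2^{-n^2}$ on the block.

*Step 4: joint approximation.* On a given cell, let $\Pi_0,\dots,\Pi_d$ be the Lagrange interpolation operators in the separate variables, with the degrees allowed in $\mathcal V$. On a block with at most $n^2+1$ points, take the identity.

Choose nodes which maximize the absolute Vandermonde determinant up to a factor $2$. Each Lagrange basis polynomial is then bounded by $2$, so $\|\Pi_i\|\le2(n^2+1)$ in the uniform norm. By Steps 2 and 3, each $u-\Pi_iu$ is negligible. Moreover,
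$$u-\Pi_0\cdots\Pi_du=\sum_{i=0}^d\Pi_0\cdots\Pi_{i-1}(u-\Pi_iu).$$
So there exists $\psi^*\in\mathcal V$ with $\|u-\psi^*\|_\infty$ negligible.

*Step 5: the computation.* On $[-\delta,\delta]^d$, the exponent in $g_h$ is $O(n^2)$. Truncating the exponential series gives a polynomial $\hat g$ of degree $O(n^2)$ such that
$$\eta:=\|g_h-\hat g\mathbf 1_{[-\delta,\delta]^d}\|_{L^1}$$
is negligible. By (3.2), the formula
$$\hat Pf(z)=\int_{[-\delta,\delta]^d}f(z+b(z)+y)\,\hat g(y)\,dy$$
defines an operator on bounded functions on $\mathcal D$, of norm at most $1+\eta$.

For a function $\psi$, define the residual by
$$\operatorname{Res}\psi(0,\cdot)=\psi(0,\cdot)-\mathbf 1_A,\qquad\operatorname{Res}\psi(k,\cdot)=\psi(k,\cdot)-\hat P\psi(k-1,\cdot)\quad(k\ge1).$$
We have $\|\operatorname{Res}u\|_\infty\le\eta$, so $\operatorname{Res}\psi^*$ is negligible. Conversely, induction on $k$ gives, for every $\psi\in\mathcal V$,
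$$\|\psi-u\|_\infty\le(4^n+1)(1+\eta)^{4^n}\big(\|\operatorname{Res}\psi\|_\infty+\eta\big). \tag{B.6}$$

Refine the mesh as follows. Separate the first element of each block. On the $i$-th axis, add the points $\gamma-b_i\pm\delta$, where $\gamma$ is a mesh point and $b_i$ is any of the finitely many values of the $i$-th component of $b$.

On a refined cell, $\hat P\psi$ is a sum of integrals of polynomials. The limits of integration are constants or of the form $z_i+b_i\pm\delta$. So for $\psi\in\mathcal V$, the residual is a polynomial of degree at most $q=O(n^2)$ in each variable on each refined cell. It is constant in any variable whose interval is unbounded. Its coefficients are affine functions of those of $\psi$, and these functions can be computed at cost $n^C$.

In each bounded refined interval or block, choose $O(q^2)$ points with gaps at most $1/(4q^2)$ times its length. In a block with fewer than $16q^2$ points, take all points. In an unbounded interval, take one point. Let $\mathcal G$ be the union of the resulting product grids, so that $|\mathcal G|\le n^C$. Markov's inequality for the derivative of a polynomial, applied in each variable, gives
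$$\|\operatorname{Res}\psi\|_\infty\le2^{d+1}\max_{\mathcal G}|\operatorname{Res}\psi|\qquad(\psi\in\mathcal V).$$

Compute a minimizer $\psi\in\mathcal V$ of $\sum_{\mathcal G}|\operatorname{Res}\psi|^2$, by Gaussian elimination on the normal equations. This costs $n^C$ operations. Comparison with $\psi^*$ gives
$$\|\operatorname{Res}\psi\|_\infty\le2^{d+1}|\mathcal G|^{1/2}\|\operatorname{Res}\psi^*\|_\infty,$$
which is negligible. By (B.6), $\psi(4^n,x)$ equals $\tilde P_1(x,A)$ up to a negligible error. ∎
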